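\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\bc}[1]{\langle #1\rangle}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[subsubsection]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title[Localizations and completions without resolutions]{Localizations and completions of stable $\infty$-categories without nilpotent resolutions}
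\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $E$ be a connective homotopy commutative algebra in a presentably symmetric monoidal stable $\infty$-category with a multiplicative left-complete $t$-structure. Mantovani proved that, under a hypothesis on $\tau_0E$, the $E$-localization of a bounded below object is its $E$-nilpotent completion, and is given by an explicit formula. We give a short proof, in which nilpotent resolutions and pro-objects are replaced by one connectivity estimate on a Moore object.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

  \subsubsection*{Motivation}
  Let $(\M,\wedge,\one)$ be a presentably symmetric monoidal stable $\infty$-category. A homotopy commutative algebra $E$ in $\M$ gives two approximations of an object $X$. The \emph{$E$-localization} $X\ra X_E$ is obtained by inverting the maps that become equivalences after smashing with $E$. It has a universal property, but no usable formula in general. The \emph{$E$-nilpotent completion}
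  \[\alpha_E(X):X\ra X^\wedge_E=\lim_s\;\mathrm{cofib}\big(\Eb^{\wedge s}\wedge X\ra X\big),\qquad \Eb=\mathrm{fib}(\one\ra E),\]
  is given by a formula, and it is the object that the $E$-based Adams spectral sequence computes. One would like to know that the two agree, and to describe them without mentioning $E$. The model for such a statement is found in \cite{Bou}.

  \begin{thm}[Bousfield]
    Let $E$ be a connective commutative ring spectrum with $\pi_0E\simeq\mathbb Z/n$, and let $X$ be a bounded below spectrum. Then $X_E$ and $X^\wedge_E$ are both equivalent to $\lim_s X/n^s$.
  \end{thm}

  \subsubsection*{Actual Content}
  Mantovani \cite{Man} extended this theorem to any $\M$ with a multiplicative left-complete $t$-structure (see \ref{framework}). The purpose of this paper is to give a simpler proof of his results.

  The role of the integer $n$ is played by maps $L\ra\one$ whose source is \emph{tif}, meaning that $L$ is $\wedge$-invertible and $L\wedge-$ is $t$-exact. Take finitely many such maps $f_1,\dots,f_r$, and a further set $\J$ of such maps. Write $M=C(f_1)\wedge\dots\wedge C(f_r)$ for the smash product of the cofibers of the $f_i$.

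  \begin{thm}[\ref{thm:quot} and \ref{thm:general}]
    \label{thm:main}
    Let $E\in\M_{\geq0}$ be a homotopy commutative algebra with an isomorphism
    \[\tau_0\Big(\big(\tau_0\one/(f_1,\dots,f_r)\big)[\J^{-1}]\Big)\simeq\tau_0E\]
    under $\tau_0\one$. For every bounded below object $X$, the map $\alpha_E(X)$ is an $E$-localization, and there are canonical equivalences under $X$
    \[X_E\simeq X^\wedge_E\simeq\big(\cdots(X[\J^{-1}])^\wedge_{f_1}\cdots\big)^\wedge_{f_r}.\]
    When $\J=\emptyset$, these objects are also equivalent to $X_M$.
  \end{thm}

  The cases $\J=\emptyset$ and $r=0$ contain the main results of \cite{Man}, namely Theorem 4.3.7 with Proposition 3.2.14, and Theorems 7.3.5 and 7.3.8. The mixed case costs nothing more.

  Here is the argument for $\J=\emptyset$. Standard facts, proved in Sections \ref{sec:prelim}--\ref{sec:loc}, reduce the whole theorem to the single equation
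  \[\lim_s\;\Eb^{\wedge s}\wedge M\wedge X\simeq0.\]
  Section \ref{sec:adams} derives this equation from two remarks about $M'=C(f_1^2)\wedge\dots\wedge C(f_r^2)$. First, there is a unital pairing $M'\wedge M\ra M$, because $f_i^2$ acts by zero on $C(f_i)$. Second, the composite $\Eb^{\wedge(r+1)}\ra\one\ra M'$ vanishes on $\tau_0$, because a monomial of degree $r+1$ in $r$ variables is divisible by a square. So $\Eb^{\wedge(r+1)}$ acts on $M$ through the $1$-connective cover of $M'$. Every $r+1$ steps of the tower therefore gain one degree of connectivity, and the limit vanishes by left-completeness.

  The earlier proofs go through Bousfield's nilpotent resolutions. In \cite{Man} and its motivic predecessor \cite{Man18}, the object $X_E$ is identified by means of fracture squares. Separately, the truncated Adams tower and the truncated tower of Moore objects are shown to have the same universal property as pro-objects. The most direct treatment known to us is that of Bachmann and {\O}stv{\ae}r \cite[\S2]{BO}, who compare the two completions for a commutative algebra $E$ in $\M$. It still uses strongly nilpotent objects, the existence of resolutions and their uniqueness as pro-objects, and it imports four lemmas on filtered objects of the heart from \cite{Man18}. The proof below needs none of these tools. It makes no induction over Postnikov layers, and $\tau_0$ is the only homotopy object that appears. We do not reprove \cite[Theorem 2.1]{BO}, which says that $X^\wedge_E$ depends only on $\tau_0E$ for an arbitrary idempotent algebra $\tau_0E$. For modules over commutative rings, related comparisons are due to Carlsson \cite{Car}; see also \cite[\S3]{Bha}.

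  \subsubsection*{Credits}
  The use of $M$ as an intermediary comes from \cite{Bou} and \cite{Man}. We claim no novelty for Sections \ref{sec:prelim}--\ref{sec:loc}, whose proofs are included to make the paper self-contained. In particular Lemma \ref{lem:square} can be found in \cite[\S2]{Bal}, Lemma \ref{lem:nakayama} is the usual Nakayama argument, and Propositions \ref{prop:formal} and \ref{prop:classes} appear in \cite{Man}. The simplification lies in Proposition \ref{prop:estimate} and in the way it is used. That proposition is a vanishing-line statement in the spirit of \cite{HPS}. Studying convergence through the powers of $\Eb\ra\one$ is the point of view of \cite{Mat}, and unital products on generalized Moore spectra are a familiar tool \cite[\S4]{HS}.

\section{Preliminaries}
  \label{sec:prelim}

  We fix the setting in \ref{sub:framework} and recall homology localizations in \ref{sub:homloc}. In \ref{sub:towers} we describe a tower which gives both the formal and the nilpotent completion. The notation mostly follows \cite{Man}.

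  \subsection{Categorical Framework}
    \label{sub:framework}

    \subsubsection{}
    \label{framework}
    Throughout, $\M$ is a presentably symmetric monoidal stable $\infty$-category. We write $[-,-]$ for the Hom groups of its homotopy category, where all equalities of maps take place. The cofiber of a map $a$ is $C(a)$, the internal Hom is $\iHom$, and the dual of a strongly dualizable object $F$ is $DF$. For such an $F$ the functor $F\wedge-\simeq\iHom(DF,-)$ preserves limits.

    We fix a $t$-structure on $\M$, with truncations $P_n$ onto $\M_{\geq n}$ and $P^n$ onto $\M_{\leq n}$, and put $\tau_0=P^0P_0$. An object is \emph{connective} if it lies in $\M_{\geq0}$, and \emph{bounded below} if it lies in some $\M_{\geq k}$. The $t$-structure is assumed to be
    \begin{enumerate}
      \item \emph{multiplicative}: $\one\in\M_{\geq0}$ and $\M_{\geq p}\wedge\M_{\geq q}\subseteq\M_{\geq p+q}$;
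      \item \emph{left-complete}: $X\simeq\lim_nP^nX$ for every $X$. In particular $\bigcap_n\M_{\geq n}=0$.
    \end{enumerate}
    A tif object $L\simeq L\wedge\one$ is connective. Hence the cofiber of a map $L\ra\one$ with tif source is connective and strongly dualizable.

    \subsubsection{}
    For connective $Y$, the exact functor $Y\wedge-$ preserves $\M_{\geq0}$ and $\M_{\geq1}$. It follows that $\otimes^\heartsuit=\tau_0(-\wedge-)$ is a right exact symmetric monoidal product on the heart, and that $\tau_0:\M_{\geq0}\ra\M^\heartsuit$ is symmetric monoidal \cite[\S2.2.1]{HA}.

    Given $a:A\ra\one$, let $a^n:A^{\wedge n}\ra\one$ be its $n$-th smash power. If $A$ is connective, let $(a)\subseteq\tau_0\one$ be the image of $\tau_0(a)$. A tensor product of epimorphisms is an epimorphism, so $(a^n)$ is the image of $(a)\otimes^\heartsuit\dots\otimes^\heartsuit(a)\ra\tau_0\one$. Thus, for maps with connective sources,
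    \begin{equation}
      \label{eq:powers}
      (a)=(b)\quad\Longrightarrow\quad(a^n)=(b^n).
    \end{equation}

  \subsection{Homology Localizations}
    \label{sub:homloc}

    \subsubsection{}
    Let $F\in\M$. An object $Z$ is \emph{$F$-acyclic} if $F\wedge Z\simeq0$, and a map is an \emph{$F$-equivalence} if its fiber is $F$-acyclic. An object $Y$ is \emph{$F$-local} if $[Z,Y]=0$ for all $F$-acyclic $Z$. Local objects are closed under limits and extensions. An \emph{$F$-localization} $X\ra X_F$ is an $F$-equivalence with $F$-local target. It is initial among maps from $X$ to $F$-local objects, so any two are canonically equivalent under $X$.

    We write $\bc E\leq\bc F$ if every $F$-acyclic object is $E$-acyclic. In that case $F$-equivalences are $E$-equivalences, and $E$-local objects are $F$-local.

    By a \emph{homotopy commutative algebra} we mean a commutative monoid $(E,e,\mu)$ in the homotopy category of $\M$.

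    \begin{lemma}
      \label{lem:local}
      If $F$ is a homotopy commutative algebra or is strongly dualizable, then $F\wedge Y$ is $F$-local for every $Y$. In the second case $F$ and $DF$ have the same acyclic objects.
    \end{lemma}
    \begin{proof}
      In the first case, any $h:Z\ra F\wedge Y$ equals $(\mu\wedge Y)\circ(F\wedge h)\circ(e\wedge Z)$, so it factors through $F\wedge Z$. In the second case, the triangle identities make $F$ a retract of $F\wedge DF\wedge F$, and $DF$ a retract of $DF\wedge F\wedge DF$. So the acyclic objects agree, and $[Z,F\wedge Y]=[DF\wedge Z,Y]=0$ for acyclic $Z$.
    \end{proof}

  \subsection{Towers}
    \label{sub:towers}

    \subsubsection{}
    A map $a:A\ra\one$ gives a tower $\cdots\ra A^{\wedge2}\ra A\ra\one$ with transition maps $a\wedge A^{\wedge s}$. We define the completion of $X$ at $a$ as $X^\wedge_a=\lim_sC(a^s)\wedge X$. It sits in a fiber sequence
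    \[\lim_s\;A^{\wedge s}\wedge X\ra X\ra X^\wedge_a.\]
    We will use three facts.
    \begin{enumerate}[label=(T\arabic*)]
      \item \label{T1} By the octahedral axiom, $C(a^s)$ is a finite extension of the objects $C(a)\wedge A^{\wedge t}$, $0\leq t<s$.
      \item \label{T2} If $F$ is strongly dualizable, $X\ra X^\wedge_a$ is an $F$-equivalence if and only if $\lim_sA^{\wedge s}\wedge F\wedge X\simeq0$. Up to the order of the factors, the composites of $n$ consecutive maps in this tower are the maps $(a^n\wedge F)\wedge A^{\wedge s}\wedge X$.
      \item \label{T3} If, for some $n$, all composites of $n$ consecutive maps in a tower are zero, then its limit is zero. This follows from the Milnor sequence for $[Z,-]$, with $Z$ arbitrary.
    \end{enumerate}

    \subsubsection{}
    \label{nilcomp}
    Let $E$ be a homotopy commutative algebra, and let $\bar e:\Eb\ra\one$ be the fiber of its unit. The nilpotent completion $\alpha_E(X):X\ra X^\wedge_E$ is by definition the completion at $\bar e$. Since $C(\bar e)\simeq E$, Lemma \ref{lem:local} and \ref{T1} show that \emph{$X^\wedge_E$ is $E$-local} for every $X$.

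\section{Moore objects}
  \label{sec:moore}

  In this section we look at the two operations that appear in Theorem \ref{thm:main}. We treat quotients by the $f_i$ in \ref{sub:quot}, and the inversion of $\J$ in \ref{sub:inv}.

  \subsection{Quotients}
    \label{sub:quot}

    \begin{lemma}
      \label{lem:square}
      If $f:L\ra\one$ has $\wedge$-invertible source, then $f^2\wedge C(f)=0$. Equivalently, the canonical map $C(f)\ra C(f^2)\wedge C(f)$ has a retraction.
    \end{lemma}
    \begin{proof}
      The symmetry of the invertible object $L\wedge L$ is multiplication by some $\epsilon\in[\one,\one]$, so $f\wedge L=\epsilon\cdot(L\wedge f)$. Consider the cofiber sequence $L\xrightarrow{f}\one\xrightarrow{q}C(f)\xrightarrow{d}\Sigma L$, and put $m=f\wedge C(f)$. Then
      \[m\circ(L\wedge q)=q\circ f=0,\qquad d\circ m=(f\wedge\Sigma L)\circ(L\wedge d)=\epsilon\cdot\big(L\wedge(\Sigma f\circ d)\big)=0.\]
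      By the first equation, $m=h\circ(L\wedge d)$ for some $h$. By the second,
      \[f^2\wedge C(f)=m\circ(L\wedge m)=h\circ\big(L\wedge(d\circ m)\big)=0.\qedhere\]
    \end{proof}

    \subsubsection{}
    Let $f_i:L_i\ra\one$, for $1\leq i\leq r$, be maps with tif sources. Their \emph{Moore object} and the associated \emph{formal completion} are
    \[M=C(f_1)\wedge\dots\wedge C(f_r),\qquad\chi(X):X\ra X^\wedge_{\underline f}=\big(\cdots(X^\wedge_{f_1})\cdots\big)^\wedge_{f_r}.\]
    We allow $r=0$, in which case $M=\one$ and $\chi(X)$ is the identity.

    \begin{prop}
      \label{prop:formal}
      For every $X$, the map $\chi(X)$ is an $M$-localization.
    \end{prop}
    \begin{proof}
      By Lemma \ref{lem:square}, \ref{T2} and \ref{T3}, each map $Y\ra Y^\wedge_{f_i}$ is a $C(f_i)$-equivalence, hence an $M$-equivalence. So $\chi(X)$ is an $M$-equivalence. As the $C(f_i^s)$ are strongly dualizable,
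      \[X^\wedge_{\underline f}\simeq\lim_{s_r}\cdots\lim_{s_1}\;C(f_1^{s_1})\wedge\dots\wedge C(f_r^{s_r})\wedge X.\]
      By \ref{T1} each term is a finite extension of objects $M\wedge Y$, and these are $M$-local by Lemma \ref{lem:local}.
    \end{proof}

  \subsection{Inversions}
    \label{sub:inv}

    \subsubsection{}
    Let $\J$ be a set of maps to $\one$ with tif sources. Let $\N\subseteq\M$ be the full subcategory of those $Y$ with $\Map(V\wedge C(g),Y)\simeq\ast$ for all $V\in\M$ and $g\in\J$. It suffices to test this on a set of objects $V$ generating $\M$ under colimits. Hence $\N$ is presentable and its inclusion has a left adjoint \cite[Proposition 5.5.4.15]{HTT}. This adjoint is by definition $X\mapsto X[\J^{-1}]$. We put $U=\one[\J^{-1}]$.

    The condition on $Y$ says that $DC(g)\wedge Y\simeq0$. By Lemma \ref{lem:local}, we have $Y\in\N$ if and only if $C(g)\wedge Y\simeq0$ for all $g\in\J$, that is, if and only if every $g\wedge Y$ is an equivalence.

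    \begin{lemma}
      \label{lem:inv}
      \begin{enumerate}
        \item $\N$ is closed under limits, colimits, truncations, and the functors $Z\wedge-$ and $\iHom(Z,-)$ for all $Z\in\M$.
        \item $U$ is connective, and $X[\J^{-1}]\simeq U\wedge X$ under $X$.
        \item With the product $\wedge$, the unit $U$ and the restricted $t$-structure, $\N$ satisfies the hypotheses of \ref{framework}. The functor $U\wedge-:\M\ra\N$ is symmetric monoidal and preserves tif objects.
      \end{enumerate}
    \end{lemma}
    \begin{proof}
      (1) Since $C(g)$ is strongly dualizable, $C(g)\wedge-$ commutes with limits, colimits, $Z\wedge-$ and $\iHom(Z,-)$. Since smashing with the source of $g$ is $t$-exact, $g\wedge P^nY$ is identified with $P^n(g\wedge Y)$, and likewise for $P_n$.

      (2) By (1) we have $P^{-1}U\in\N$. So $[P^{-1}U,P^{-1}U]=[U,P^{-1}U]=[\one,P^{-1}U]=0$, and $U$ is connective. Also by (1), $U\wedge X$ lies in $\N$, and for $Y\in\N$ we have
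      \[\Map(U\wedge X,Y)\simeq\Map(U,\iHom(X,Y))\simeq\Map(\one,\iHom(X,Y))\simeq\Map(X,Y).\]

      (3) By (2), the maps inverted by the localization are stable under $Z\wedge-$. This makes the localization symmetric monoidal \cite[Proposition 2.2.1.9]{HA}. By (1), smash products, limits, colimits and truncations in $\N$ are computed in $\M$. As $U$ is connective, the hypotheses of \ref{framework} are inherited. Finally, if $L$ is tif, then $U\wedge L$ is invertible in $\N$ and acts on $\N$ as $L\wedge-$, which is $t$-exact.
    \end{proof}

\section{Localization at homotopy commutative algebras}
  \label{sec:loc}

  We state the hypothesis on $E$ in \ref{sub:ass}, and compare the acyclic objects of $E$ and $M$ in \ref{sub:classes}.

  \subsection{Technical Assumption}
    \label{sub:ass}
    The following is in force in all the results below. It is implied by \cite[Assumption 4.2.1]{Man}.

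    \begin{ass}
      \label{ass}
      $E$ is a connective homotopy commutative algebra with unit $e$. We are given maps $f_i:L_i\ra\one$, for $1\leq i\leq r$, and a set $\J$ of maps to $\one$, all with tif sources. Let $\phi:L=\bigoplus_iL_i\ra\one$ be the map with components $f_i$, and let $\I=(\phi)\subseteq\tau_0\one$. There is an isomorphism $\tau_0\big((\tau_0\one/\I)[\J^{-1}]\big)\simeq\tau_0E$ under $\tau_0\one$.
    \end{ass}

    \subsubsection{}
    \label{Jempty}
    When $\J=\emptyset$, the last condition says that the sequence
    \begin{equation}
      \label{eq:exact}
      \tau_0L\xrightarrow{\ \tau_0(\phi)\ }\tau_0\one\xrightarrow{\ \tau_0(e)\ }\tau_0E\ra0
    \end{equation}
    is exact. The long exact sequence of $\Eb\ra\one\ra E$ then shows that $\Eb$ is connective and that $(\bar e)=(\phi)$.

  \subsection{Comparison of Bousfield classes}
    \label{sub:classes}

    \begin{lemma}
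      \label{lem:nakayama}
      If $W$ is bounded below and $\tau_0E\wedge W\simeq0$, then $E\wedge W\simeq0$.
    \end{lemma}
    \begin{proof}
      The bounded below object $Y=E\wedge W$ is a retract of $E\wedge Y$. Since $\tau_0E\wedge Y\simeq0$, we have $E\wedge Y\simeq P_1E\wedge Y$. So $Y\in\M_{\geq n}$ implies $Y\in\M_{\geq n+1}$, and $Y\in\bigcap_n\M_{\geq n}=0$.
    \end{proof}

    \begin{prop}
      \label{prop:classes}
      If $\J=\emptyset$, then $\bc E\leq\bc M$.
    \end{prop}
    \begin{proof}
      The map $f_i\wedge\tau_0E$ is a morphism of the heart. Its composite with the epimorphism $L_i\wedge\tau_0(e)$ is $\tau_0(e)\circ\tau_0(f_i)=0$, so it is zero. Let $W=\one[f_i^{-1}]$, which is connective by Lemma \ref{lem:inv}. On $\tau_0E\wedge W$ the map $f_i$ acts both by zero and invertibly. Hence $\tau_0E\wedge W\simeq0$, and $E\wedge W\simeq0$ by Lemma \ref{lem:nakayama}.

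      If $C(f_i)\wedge Z\simeq0$, then $Z\simeq W\wedge Z$ by Lemma \ref{lem:inv}, and so $E\wedge Z\simeq0$. Starting from $M\wedge Z\simeq0$, we can thus replace the factors $C(f_i)$ by $E$ one at a time, and get $E^{\wedge r}\wedge Z\simeq0$. Since $E$ is a retract of $E^{\wedge(r+1)}$, it follows that $E\wedge Z\simeq0$.
    \end{proof}

\section{The $E$-based Adams tower}
  \label{sec:adams}

  The estimate on which the proof rests is in \ref{sub:estimate}. We deduce Theorem \ref{thm:main} from it in \ref{sub:relation}.

  \subsection{A connectivity estimate}
    \label{sub:estimate}

    \begin{prop}
      \label{prop:estimate}
      Suppose that $\J=\emptyset$. For every $n\geq0$, the map
      \[\bar e^{\,(r+1)n}\wedge M:\Eb^{\wedge(r+1)n}\wedge M\ra M\]
      factors through an object of $\M_{\geq n}$.
    \end{prop}
    \begin{proof}
      Put $A=\Eb^{\wedge(r+1)}$ and $a=\bar e^{\,r+1}:A\ra\one$. Let $u:\one\ra M'=C(f_1^2)\wedge\dots\wedge C(f_r^2)$ be the smash product of the canonical maps, so that $u\circ f_i^2=0$ for every $i$.

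      The components of $\phi^{r+1}$ are the maps $f_{i_0}\wedge\dots\wedge f_{i_r}$. In each of them some index $i$ occurs twice, so each factors through some $f_i^2$. Hence $u\circ\phi^{r+1}=0$. By \ref{Jempty} and \eqref{eq:powers} we have $(a)=(\phi^{r+1})$, and therefore $\tau_0(u\circ a)=0$. As $A$ and $M'$ are connective, this means that $A\ra M'\ra\tau_0M'$ is zero. So $u\circ a$ lifts to a map
      \[b:A\ra T:=P_1M'.\]
      By Lemma \ref{lem:square}, the map $u\wedge M$ has a retraction $M'\wedge M\ra M$. Let $\rho:T\wedge M\ra M$ be its restriction along $T\ra M'$. Then
      \[a\wedge M=\rho\circ(b\wedge M).\]

      We now argue by induction on $n$. For $n=0$ the claim holds because $M$ is connective. Suppose that $a^n\wedge M$ factors through $W\in\M_{\geq n}$. Then
      \[a^{n+1}\wedge M=(a\wedge M)\circ(A\wedge a^n\wedge M)=\rho\circ\big(b\wedge(a^n\wedge M)\big)\]
      factors through $T\wedge W\in\M_{\geq n+1}$.
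    \end{proof}

  \subsection{Localizations and nilpotent completions}
    \label{sub:relation}

    \begin{thm}
      \label{thm:quot}
      Let $E$ satisfy Assumption \ref{ass} with $\J=\emptyset$, and let $X$ be bounded below. Then each of the maps $\alpha_E(X)$ and $\chi(X)$ is both an $M$-localization and an $E$-localization. In particular $X_E\simeq X^\wedge_E\simeq X_M\simeq X^\wedge_{\underline f}$ canonically under $X$.
    \end{thm}
    \begin{proof}
      Say $X\in\M_{\geq k}$, and consider the tower $Y_s=\Eb^{\wedge s}\wedge M\wedge X$. Since $\Eb$ is connective, Proposition \ref{prop:estimate} and \ref{T2} show that every composite of $(r+1)n$ consecutive maps in it factors through an object of $\M_{\geq n+k}$. Such a composite is killed by $P^m$ as soon as $n+k>m$. By \ref{T3} we get $\lim_sP^mY_s\simeq0$ for every $m$, and left-completeness gives
      \[\lim_sY_s\simeq\lim_s\lim_mP^mY_s\simeq\lim_m\lim_sP^mY_s\simeq0.\]
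      By \ref{T2}, the map $\alpha_E(X)$ is an $M$-equivalence. Its target is $E$-local by \ref{nilcomp}. By Proposition \ref{prop:classes} the map is then also an $E$-equivalence, and its target is also $M$-local. So $\alpha_E(X)$ is both an $E$-localization and an $M$-localization. By Proposition \ref{prop:formal} and the uniqueness of $M$-localizations, it is canonically equivalent to $\chi(X)$.
    \end{proof}

    \begin{thm}
      \label{thm:general}
      Let $E$ satisfy Assumption \ref{ass}, and let $X$ be bounded below. Then $\alpha_E(X)$ is an $E$-localization, and $X^\wedge_E\simeq(X[\J^{-1}])^\wedge_{\underline f}$ canonically under $X$.
    \end{thm}
    \begin{proof}
      We apply Theorem \ref{thm:quot} in the category $\N$ of Lemma \ref{lem:inv}, after checking its hypothesis there.

      The object $\tau_0E$ is a truncation of an object of $\N$, so it lies in $\N$. Lemma \ref{lem:nakayama}, with $W=C(g)$ for $g\in\J$, shows that $E\in\N$. Thus $E\simeq U\wedge E$ is a connective homotopy commutative algebra in $\N$, with unit $U\wedge e$. Applying the right exact functor $\tau_0(U\wedge-)$ to $\tau_0L\ra\tau_0\one\ra\tau_0\one/\I\ra0$ gives an exact sequence
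      \[\tau_0(U\wedge L)\ra\tau_0U\ra\tau_0E\ra0.\]
      Its second map is $\tau_0(U\wedge e)$, because a map $U\ra\tau_0E$ is determined by its restriction to $\one$. This is condition \eqref{eq:exact} in $\N$, for the maps $U\wedge f_i$.

      The object $X'=U\wedge X\simeq X[\J^{-1}]$ is bounded below. For any $a:A\ra\one$, its completion at $U\wedge a$ in $\N$ is its completion at $a$ in $\M$, since the towers agree and $\N$ is closed under limits. So Theorem \ref{thm:quot} says that $\alpha_E(X')$ is an $E$-equivalence, and that $(X')^\wedge_E\simeq(X')^\wedge_{\underline f}$ canonically under $X'$.

      Finally, $X\ra X'$ is an $E$-equivalence, because $E\simeq U\wedge E$. By \ref{T1} it induces an equivalence $X^\wedge_E\simeq(X')^\wedge_E$. Hence $\alpha_E(X)$ is an $E$-equivalence, and its target is $E$-local by \ref{nilcomp}.
    \end{proof}

    \begin{rmk}
      The only property of the multiplication of $E$ that we have used is $\mu\circ(e\wedge E)=\mathrm{id}_E$. Associativity and commutativity play no role. Neither do the accessibility of the $t$-structure and the countability of $\J$, which are assumed in \cite{Man}.
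    \end{rmk}

    \begin{rmk}
      The invertibility of the $L_i$ cannot be weakened to strong dualizability with connective dual, which is the hypothesis in the preprint version of \cite[Theorem 2.2]{BO}. In the derived category of a field, let $f:\one\oplus\one\ra\one$ be the first projection. Then $\tau_0\one/(f)=0$, so we may take $E=0$, and $\one^\wedge_E\simeq0$. But $C(f^s)\simeq\Sigma\ker(f^s)$, and for $s\geq1$ these kernels form a tower of surjections between nonzero vector spaces. Hence $\one^\wedge_f\not\simeq0$.
    \end{rmk}

\begin{thebibliography}{Man24}

\bibitem[Bal10]{Bal}
P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem[Bha12]{Bha}
B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[B{\O}22]{BO}
T.~Bachmann and P.~A.~{\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, Forum Math. Sigma \textbf{10} (2022), e1. References are to the preprint arXiv:2102.01618.

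\bibitem[Bou79]{Bou}
A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[Car08]{Car}
G.~Carlsson, \emph{Derived completions in stable homotopy theory}, J. Pure Appl. Algebra \textbf{212} (2008), 550--577.

\bibitem[HPS99]{HPS}
M.~J.~Hopkins, J.~H.~Palmieri and J.~H.~Smith, \emph{Vanishing lines in generalized Adams spectral sequences are generic}, Geom. Topol. \textbf{3} (1999), 155--165.

\bibitem[HS99]{HS}
M.~Hovey and N.~P.~Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Man18]{Man18}
L.~Mantovani, \emph{Localizations and completions in motivic homotopy theory}, arXiv:1810.04134.

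\bibitem[Man24]{Man}
L.~Mantovani, \emph{Localizations and completions of stable $\infty$-categories}, Rend. Sem. Mat. Univ. Padova \textbf{151} (2024), 1--62. Numbering follows the arXiv preprint.

\bibitem[Mat17]{Mat}
A.~Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\end{thebibliography}

\end{document}
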